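\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb{Q}}

\title{Multiplicative relations between generalized Fibonacci numbers of distinct orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(F_n^{(k)})_n$ be the $k$-generalized Fibonacci sequence. Marques, and independently Bravo and Luca, proved that $F_m^{(k)}=F_n^{(\ell)}$ has only two nontrivial solutions. We treat arbitrary multiplicative relations among $r$ terms of distinct orders, uniformly in the orders. Beyond an effective bound depending only on $r$, every such relation is a specialization of a polynomial identity, and there is no relation if each index is at least $5/2$ times its order. This constant cannot be lowered below $9/5$. In particular, $(F_m^{(k)})^x=(F_n^{(\ell)})^y$ holds for only finitely many nontrivial quadruples $(m,n,\ell,k)$. We also give a uniform lower bound for $|F_m^{(k)}-F_n^{(\ell)}|$.
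\end{abstract}

\section{Introduction}\label{sec1}

For an integer $k\geq2$, the \emph{$k$-generalized Fibonacci numbers} are given by $F_{2-k}^{(k)}=\cdots=F_0^{(k)}=0$, $F_1^{(k)}=1$ and
\[
F_n^{(k)}=F_{n-1}^{(k)}+\cdots+F_{n-k}^{(k)}\qquad(n\geq2).
\]
We call $k$ the \emph{order} and $n$ the \emph{index} of $F_n^{(k)}$. Since $F_n^{(k)}=2^{n-2}$ for $2\leq n\leq k+1$, only indices $n>k+1$ are of interest when different orders are compared. Accordingly, a quadruple $(m,n,\ell,k)$ will be called \emph{nontrivial} if $\ell>k\geq2$, $m>k+1$ and $n>\ell+1$. The following statement was conjectured by Noe and Post \cite{NP} and proved by Marques \cite{M1} and by Bravo and Luca \cite{BL2}.

\begin{theoremA}
The only nontrivial quadruples with $F_m^{(k)}=F_n^{(\ell)}$ are $(7,6,3,2)$ and $(12,11,7,3)$.
\end{theoremA}

Later work has gone in two directions. On the additive side, Marques \cite{M2} and Bravo, G\'omez and Luca \cite{BGL} bounded the solutions of $F_m^{(k)}-F_n^{(\ell)}=c$ in terms of $c$, outside degenerate cases. On the multiplicative side, G\'omez and Luca \cite{GL} found the multiplicatively dependent pairs of terms of the \emph{same} order. Recently G\'omez, G\'omez and Luca \cite{GGL} found the dependent pairs formed by some $F_m^{(k)}$ and a classical Fibonacci, Lucas or Pell number. For tuples of arbitrary length in a single recurrence, counting estimates are given in \cite{BHOS}.

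We consider any number of terms, with all the orders varying. In this generality there are new sporadic relations, such as $F_{15}^{(3)}=3136=(F_8^{(4)})^2$. There are also infinite families, such as
\begin{equation}\label{family}
F_{9t+6}^{(5t+3)}\,F_{9t+6}^{(5t+6)}=2^{4t}\,F_{14t+10}^{(5t+4)}\qquad(t\geq1).
\end{equation}
To explain these families, recall that $F_n^{(k)}=2F_{n-1}^{(k)}-F_{n-k-1}^{(k)}$ for $n\geq3$. Define polynomials $\Phi_{n,k}\in\mathbb Z[X]$ by $\Phi_{n,k}=F_n^{(k)}$ for $1\leq n\leq k+1$ and
\[
\Phi_{n,k}(X)=2\Phi_{n-1,k}(X)-X\Phi_{n-k-1,k}(X)\qquad(n>k+1).
\]
Then $\Phi_{n,k}(1)=F_n^{(k)}$, and $\Phi_{n,k}(0)=2^{n-2}$ for $n\geq2$.

Throughout, $S$ is a finite set of primes containing $2$, and an \emph{$S$-unit} is a product of integer powers of primes in $S$. Our main result is the following.

\begin{theorem}\label{T1}
For every $r\geq1$ there are effectively computable constants $N_0=N_0(r,S)$ and $C_0=C_0(r)$ with the following property. Let $2\leq k_1<\cdots<k_r$, let $n_i>\max\{k_i+1,N_0\}$, and let $x_1,\ldots,x_r$ be nonzero integers. Then
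\[
\prod_{i=1}^r\bigl(F_{n_i}^{(k_i)}\bigr)^{x_i}\ \text{is an $S$-unit}\quad\Longleftrightarrow\quad\prod_{i=1}^r\Phi_{n_i,k_i}(X)^{x_i}\ \text{is constant}.
\]
When this happens, $n_1<\frac52k_1$ and $n_i\leq C_0k_i$ for all $i$.
\end{theorem}

Applying the theorem to subfamilies gives an independence statement.

\begin{corollary}\label{C1}
Any $r$ numbers $F_{n_i}^{(k_i)}$ of distinct orders with $n_i\geq\frac52k_i$ are multiplicatively independent, provided that their indices exceed an effectively computable constant depending only on $r$.
\end{corollary}

In Section \ref{sec6} we show that this is false if $5/2$ is replaced by a number smaller than $9/5$. For two terms, the polynomial identities can be listed completely.

\begin{theorem}\label{T2}
There is an effectively computable $N_1=N_1(S)$ with the following property. Let $(m,n,\ell,k)$ be nontrivial with $\max\{m,n\}>N_1$, and let $x,y$ be nonzero integers. Then $(F_m^{(k)})^x/(F_n^{(\ell)})^y$ is an $S$-unit if and only if
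\[
x=y,\qquad n\leq2\ell+2,\qquad n-\ell=2^{\ell-k}(m-k).
\]
In that case $n>m$ and $F_n^{(\ell)}=2^{n-m}F_m^{(k)}$. In particular, $F_m^{(k)}$ and $F_n^{(\ell)}$ are multiplicatively dependent for only finitely many nontrivial quadruples, and these are effectively bounded.
\end{theorem}

We also record a quantitative form of Theorem A.

\begin{theorem}\label{T3}
There is an effectively computable absolute constant $c_0>0$ such that every nontrivial quadruple with $m\neq n$, other than the two in Theorem A, satisfies
\[
|F_m^{(k)}-F_n^{(\ell)}|>c_0\max\{F_m^{(k)},F_n^{(\ell)}\}\exp\bigl(-(\log\max\{m,n\})^{26}\bigr).
\]
\end{theorem}

Hence $F_m^{(k)}-F_n^{(\ell)}=c$ with $m\neq n$ forces $\max\{m,n\}=O(\log(|c|+2))$, which is the correct order of magnitude. When $m=n$ one has $F_n^{(\ell)}>F_n^{(k)}$, but the difference can be as small as $F_{k+3}^{(k+1)}-F_{k+3}^{(k)}=2$.

Three questions are left open. We do not compute the finite set of quadruples in Theorem \ref{T2}. We do not locate the best constant in Corollary \ref{C1} within $[9/5,5/2]$. Finally, we do not treat relations in which an order is repeated.

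The proof of Theorem \ref{T1} has two stages. In Section \ref{sec2}, Matveev's theorem and a Galois argument show that all orders in a large minimal relation exceed a power of the logarithm of the largest index. In Section \ref{sec3}, we take the logarithm of the relation and obtain a lacunary binary series, whose blocks must vanish separately. These blocks are power sums of the reciprocal zeros of the $\Phi_{n_i,k_i}$. The zeros are real and positive, and this allows us to bound the degrees and then to match the zeros.

The two approximations used in the first stage come from \cite{DD,BL1}, and the idea of playing them against each other is that of \cite{M1,BL2}. Theorem \ref{T3} needs nothing beyond that method. The second stage has no counterpart there. Expanding $\Phi_{n,k}(1)$ in powers of $X$ before substituting $X=1$ gives the formula of Cooper and Howard \cite{CH}, whose first few terms have been used before in Diophantine problems, for instance in \cite{DGL}. Here we need an unbounded number of terms, and we work with the zeros instead of the coefficients.

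\section{A lower bound for the orders in terms of the indices}\label{sec2}

Consider pairs $(k_i,n_i)$, $1\leq i\leq r$, with $2\leq k_1<\cdots<k_r$ and $n_i>k_i+1$. Put
\[
F_i=F_{n_i}^{(k_i)},\qquad N=\max_in_i,\qquad L=\log N.
\]
We call the family \emph{minimal} if $F_1,\ldots,F_r$ are multiplicatively dependent modulo $S$-units, while no proper subfamily is. The relation is then unique up to proportionality. The phrase ``$N$ is large'' means that $N$ exceeds an effectively computable constant depending only on $r$ and $S$, and the same dependence is allowed in $\ll$. The goal of this section is the next lemma.

\begin{lemma}\label{L1}
If a family is minimal and $N$ is large, then $k_1>L^{10}$, and there are integers $x_i$ with $0<|x_i|\leq N^{r-1}$ such that
\begin{equation}\label{normal}
\prod_{i=1}^r\bigl(F_i/2^{n_i-2}\bigr)^{x_i}=1.
\end{equation}
\end{lemma}

We first collect the tools. The polynomial $\psi_k(x)=x^k-x^{k-1}-\cdots-1$ is irreducible over $\Q$. It has one zero $\alpha_k\in(1,2)$, and its other zeros lie in the open unit disc \cite{W}. Put
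\[
g_k=\frac{\alpha_k-1}{(k+1)\alpha_k-2k}.
\]
Dresden and Du \cite{DD} proved that $|F_n^{(k)}-g_k\alpha_k^{n-1}|<1/2$ for $n\geq1$. By induction,
\begin{equation}\label{size}
(3/2)^{n-2}\leq F_n^{(k)}\leq2^{n-2}\qquad(n\geq2).
\end{equation}
Hence
\begin{equation}\label{ap1}
\bigl|\log\bigl(g_k\alpha_k^{n-1}/F_n^{(k)}\bigr)\bigr|\leq(2/3)^{n-2}\qquad(n\geq2).
\end{equation}
Dividing $F_n^{(k)}=2F_{n-1}^{(k)}-F_{n-k-1}^{(k)}$ by $2^{n-2}$ and summing gives $0\leq1-F_n^{(k)}/2^{n-2}\leq n2^{-k-1}$. Therefore
\begin{equation}\label{ap2}
\bigl|\log\bigl(F_n^{(k)}/2^{n-2}\bigr)\bigr|\leq n2^{-k}\qquad(2\leq n\leq2^k).
\end{equation}

Let $h$ denote the absolute logarithmic height. We have $h(\alpha_k)<1/k$, and the usual inequalities for sums and quotients give $h(g_k)\ll\log k$. We use Matveev's theorem \cite{Mat} in the form of \cite[Theorem 9.4]{BMS}. The usual condition $A_j\geq|\log\gamma_j|$ is automatic in the version below.

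\begin{lemma}\label{Mat}
Let $\gamma_1,\ldots,\gamma_t$ be positive elements of a real number field of degree at most $D$. Let $b_1,\ldots,b_t$ be integers with $|b_j|\leq B$, where $B\geq1$, and let $A_j\geq\max\{Dh(\gamma_j),1\}$. If $\Pi=\gamma_1^{b_1}\cdots\gamma_t^{b_t}\neq1$, then
\[
-\log|\Pi-1|\leq1.4\cdot30^{t+3}t^{4.5}D^2(1+\log D)(1+\log B)A_1\cdots A_t.
\]
\end{lemma}

To control the case $\Pi=1$ we need the Galois group of $\psi_k$. Martin \cite{Mar} proved the next lemma for even $k$ and conjectured it in general. The conjecture was recently proved by Garmi \cite{Gar}. As that work is a preprint, we include a short proof, which treats the odd primes in the manner of Osada \cite{O}.

\begin{lemma}\label{Gal}
For every $k\geq2$, the Galois group $\Gamma$ of $\psi_k$ over $\Q$ is the symmetric group $\mathfrak S_k$.
\end{lemma}

\begin{proof}
Put $f(x)=(x-1)\psi_k(x)=x^{k+1}-2x^k+1$, so that $f'(x)=x^{k-1}((k+1)x-2k)$. Modulo an odd prime, $f'$ has at most one nonzero root, and that root is simple. So $f$ has at most one multiple root modulo that prime, and it is a double root. Thus every inertia group at an odd prime is trivial or generated by a transposition. Let $H\trianglelefteq\Gamma$ be generated by all these inertia groups. A transitive group generated by transpositions is symmetric, so it suffices to show that $H$ is transitive. Equivalently, we must show that the field $\mathbb L$ of elements of $\Q(\alpha_k)$ fixed by $H$ is $\Q$.

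Let $v$ extend the $2$-adic valuation, with $v(2)=1$, and let $\beta$ be a zero of $\psi_k$. It is a unit, and
\[
(\beta-1)\psi_k'(\beta)=\beta^{k-1}((k+1)\beta-2k).
\]
The right side has valuation $0$ if $k$ is even. It has valuation $1$ if $k\equiv3\pmod4$, and also if $k\equiv1\pmod4$ and $v(\beta-1)=0$. In the remaining case, $\psi_k'(\beta)$ has the same residue as the odd number $\psi_k'(1)=k-\binom k2$. So $v(\psi_k'(\beta))\leq1$ always, and $v(\operatorname{disc}\psi_k)\leq k$.

Let $d=[\mathbb L:\Q]$ and let $\Delta$ be the discriminant of $\mathbb L$. No odd prime ramifies in $\mathbb L$, and $\Delta^{k/d}$ divides $\operatorname{disc}\psi_k$. Hence $|\Delta|\leq2^d$. But $\mathbb L$ is real, so $\Delta\geq5$ if $d=2$. If $d\geq3$, Minkowski's bound gives $|\Delta|\geq(\pi/4)^{d-1}(d^d/d!)^2>2^d$. Thus $d=1$.
\end{proof}

\begin{lemma}\label{indep}
Let $k\geq2$ and $n>k+1$. No nonzero integer power of $\alpha_k$ or of $g_k\alpha_k^{n-1}$ belongs to $\Q(\alpha_j:2\leq j<k)$.
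\end{lemma}

\begin{proof}
Let $\mathbb M$ be the compositum of the splitting fields of the $\psi_j$ with $2\leq j<k$. If $\alpha_k\in\mathbb M$, then $\mathfrak S_k$ is a quotient of a subgroup of $\prod_{j<k}\mathfrak S_j$. For $k\leq4$ this is excluded by comparing derived lengths. For $k\geq5$ it is excluded because $\mathfrak S_k$ has a composition factor of order $k!/2>(k-1)!$.

So some automorphism of $\overline\Q$ fixes $\mathbb M$ and sends $\alpha_k$ into the open unit disc. It sends $g_k\alpha_k^{n-1}$ to a number of modulus less than $2/(k-1)\leq2$, whereas $g_k\alpha_k^{n-1}>F_n^{(k)}-1/2\geq5/2$. It therefore fixes no nonzero power of either number.
\end{proof}

\subsection{The proof of Lemma \ref{L1}}

Consider the matrix of valuations $v_p(F_i)$, with rows indexed by the primes $p\notin S$. It has rank $r-1$, and the entries of each column are nonnegative with sum less than $N$. Cramer's rule gives integers $x_i$, not all zero, with $|x_i|\leq N^{r-1}$, such that $\eta=\prod_iF_i^{x_i}$ is an $S$-unit. By minimality no $x_i$ vanishes. The exponent of each prime in $\eta$ is at most $rN^r$ in absolute value.

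Put $t=|S|+2r$ and $E=(r+1)(t+2)+1\geq11$. One of the $2r+1$ intervals $(L^{E^j},L^{E^{j+1}}]$, $0\leq j\leq2r$, contains none of the numbers $k_i,n_i$. Write it as $(T,T^E]$. Then $T\geq L$, and $T^E<N$ for large $N$. Every $i$ has exactly one of the following three types, and we approximate $F_i$ accordingly:
\[
\widetilde F_i=\begin{cases}
F_i&\text{if }n_i\leq T\quad\text{(type I)},\\
g_{k_i}\alpha_{k_i}^{n_i-1}&\text{if }k_i\leq T\text{ and }n_i>T^E\quad\text{(type II)},\\
2^{n_i-2}&\text{if }k_i>T^E\quad\text{(type III)}.
\end{cases}
\]
Let $\Pi=\eta^{-1}\prod_i\widetilde F_i^{\,x_i}$. By \eqref{ap1} and \eqref{ap2}, we have $|\log\Pi|\leq rN^r(2/3)^{T^E-2}$. So, for large $N$,
\begin{equation}\label{upper}
|\Pi-1|<\exp(-T^E/3).
\end{equation}

On the other hand, $\Pi$ is a product of powers of at most $t$ numbers: the primes of $S$, the $F_i$ of type I, and the $g_{k_i},\alpha_{k_i}$ of type II. These have height at most $T$ and lie in a real field of degree at most $T^r$. The exponents are bounded by $2rN^r$. If $\Pi\neq1$, Lemma \ref{Mat} with $A_j=T^{r+1}$ gives
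\[
-\log|\Pi-1|\ll T^{2r}(\log T)\,L\,T^{(r+1)t}\leq T^{E-1},
\]
which contradicts \eqref{upper}. Hence $\Pi=1$.

If type II occurred, its member of largest order would contradict Lemma \ref{indep}. So it does not occur, and the product of the $F_i^{x_i}$ of type I is an $S$-unit. An index $i$ with $n_i=N$ is not of type I, so minimality shows that type I does not occur either. Thus $k_1>T^E>L^{10}$, and $\Pi=1$ is exactly \eqref{normal}.\qed

\section{Upper bounds for the indices in terms of the orders}\label{sec3}

We now turn \eqref{normal} into a polynomial identity.

\begin{lemma}\label{L2}
There is an effectively computable $C_0(r)$ with the following property. If a family is minimal and $N$ is large, then $n_i\leq C_0k_i$ for all $i$, and the exponents of Lemma \ref{L1} satisfy
\[
\prod_{i=1}^r\bigl(\Phi_{n_i,k_i}(X)/2^{n_i-2}\bigr)^{x_i}=1.
\]
\end{lemma}

From now on $K=k+1$ and $K_i=k_i+1$. Define $P_n=P_{n,k}$ by
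\[
\Phi_{n,k}(X)=2^{n-2}P_{n,k}(2^{-K}X).
\]
Then
\begin{equation}\label{Prec}
P_1=2,\qquad P_2=\cdots=P_K=1,\qquad P_n(z)=P_{n-1}(z)-zP_{n-K}(z)\quad(n>K).
\end{equation}

We need two lemmas on the zeros of $P_n$. The \emph{independence polynomial} of a finite graph is $\sum_Ay^{|A|}$, summed over the independent vertex sets $A$. Chudnovsky and Seymour \cite{CS} proved that all its zeros are real if the graph is claw-free, that is, if no vertex has three pairwise nonadjacent neighbours.

\begin{lemma}\label{zeros}
Let $n>K$. Then $P_{n,k}(z)=\prod_{\theta\in\Theta}(1-\theta z)$, where $\Theta=\Theta(n,k)$ is a multiset of $\lfloor(n-1)/K\rfloor$ real numbers in $(0,eK)$. The power sums $p_j=p_j(n,k)=\sum_{\theta\in\Theta}\theta^j$ are integers, $p_1=n-k$, and
\begin{equation}\label{p2}
\frac{p_2}{p_1}=2k+1-\frac{k^2+k-2}{n-k}\qquad(n\geq2k+2).
\end{equation}
Moreover, for $j\geq1$ and $n\geq jk+2$,
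\begin{equation}\label{pj}
0\leq p_j-\frac{n-jk-2}{K}\binom{Kj}{j}\leq j^2(eK)^j.
\end{equation}
\end{lemma}

\begin{proof}
Take vertices labelled $K+1,\ldots,n$, together with a second vertex labelled $K+1$. Join two vertices when their labels differ by at most $k$. Sorting the independent sets according to whether they contain a vertex labelled $n$, we see from \eqref{Prec} that the independence polynomial is $P_n(-y)$. The neighbours of any vertex are covered by two cliques, so the graph is claw-free. The zeros of $P_n$ are therefore real, and they are positive because $P_n(-y)$ has positive coefficients. The degree is the independence number $\lfloor(n-1)/K\rfloor$.

The $p_j$ are integers by Newton's identities. The graph has $V=n-k$ vertices, so $p_1=V$, and $p_2$ equals $V$ plus twice the number of edges. For $n\geq2k+2$ there are $k(V-1)-\binom K2+K$ edges, which gives \eqref{p2}.

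For the remaining claims we use ratios of consecutive polynomials, as is customary for independence polynomials (see \cite{SS}). Put $u_a=P_{a-1}/P_a$. Then $u_2=2$, $u_3=\cdots=u_K=1$ and
\begin{equation}\label{urec}
u_a=(1-zu_{a-1}\cdots u_{a-k})^{-1}\qquad(a>K).
\end{equation}
By induction, the power series $u_a$ and $\log u_a$ have nonnegative coefficients for $a\geq3$.

Let $z_0=k^k/K^K>1/(eK)$. We have $2\leq(K/k)^k$ and $z_0(K/k)^k=1/K$. So \eqref{urec} shows inductively that the series $u_a$ converges at $z_0$, with $u_a(z_0)\leq K/k$, for $a\geq3$. Thus $1/P_n=u_3\cdots u_n$ converges at $z_0$, which proves $\theta<eK$. It also follows that the coefficient of $z^j$ in $\log u_a$ lies in $[0,(eK)^j/k]$.

Let $u$ be the power series with $u=1+zu^K$, that is, $u=(1-zu^k)^{-1}$. Induction on $j$ in \eqref{urec} gives $u_a\equiv u\pmod{z^{j+1}}$ for $a\geq jk+3$. By Lagrange inversion, the coefficient of $z^j$ in $\log u$ is $\frac1{Kj}\binom{Kj}j$. Now compare coefficients of $z^j$ in
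\[
\sum_{j\geq1}p_j\frac{z^j}{j}=\sum_{a=3}^n\log u_a.
\]
The $n-jk-2$ summands with $a\geq jk+3$ give the main term of \eqref{pj}, and the other $jk$ summands give the error.
\end{proof}

\begin{lemma}\label{spread}
For every integer $R\geq0$ there are an effectively computable positive integer $C(R)$ and an effectively computable $\delta(R)\in(0,1)$ with the following property. If $k\geq C(R)$ and $n\geq C(R)k$, then there are $R+1$ numbers $\theta/K$, with $\theta\in\Theta(n,k)$, which lie in $(2,e)$ and have mutual distances at least $2\delta(R)$.
\end{lemma}

\begin{proof}
Write $y=\theta/(eK)$ and $M_j=\frac Kn\sum_\theta y^j$. By \eqref{pj},
\[
M_j=\frac{j^je^{-j}}{j!}+O_j\Bigl(\frac1K+\frac Kn\Bigr),
\]
with an effective implied constant. Stirling's inequalities give $1/e\leq\sqrt j\,j^je^{-j}/j!\leq1/\sqrt{2\pi}$. We may therefore choose $C(R)$ so that $0.36\leq\sqrt j\,M_j\leq0.4$ for all $j\leq3\cdot1000^{R+1}$.

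Let $q(w)=w(w-0.01)(0.99-w)$. For $j\leq1000^{R+1}$ we get
\[
\frac Kn\sum_\theta q(y^j)=M_{2j}-M_{3j}-0.0099M_j\geq\frac1{\sqrt j}\Bigl(\frac{0.36}{\sqrt2}-\frac{0.4}{\sqrt3}-0.004\Bigr)>0.
\]
So some $y$ satisfies $0.01<y^j<0.99$, and hence $-\log y\in[0.01/j,\,5/j]$. For $j=1000^s$ with $1\leq s\leq R+1$, these closed intervals are disjoint, lie in $(0,0.005]$, and do not depend on $n$ or $k$. The lemma follows.
\end{proof}

\subsection{The proof of Lemma \ref{L2}}

Write $\Theta_i=\Theta(n_i,k_i)$. Define constants depending only on $r$ by
\[
R_1=0,\qquad R_{i+1}=R_i+C(R_i),\qquad C_0=R_{r+1},\qquad\Lambda=2C_0+1,\qquad Q=((r+1)\Lambda)!.
\]
Put $J=\lfloor2L^2\rfloor$ and $G=\lceil L^4\rceil$. Let $c\leq r$ be the largest index such that $K_{i+1}-K_i\leq G$ for all $i<c$.

\medskip\noindent\emph{Step 1: isolating power sums.} We claim that there is an integer $j_0\geq L^2$ with
\begin{equation}\label{moments}
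\sum_{i=1}^cx_i\sum_{\theta\in\Theta_i}(\theta2^{-K_i})^{j_0+sQ}=0\qquad(0\leq s<\Lambda).
\end{equation}

By Lemma \ref{zeros}, we have $0<p_a(n_i,k_i)\leq p_1(n_i,k_i)^a\leq N^a$. By Lemma \ref{L1}, we have $K_1>L^{10}$, so $N2^{-K_i}\leq1/2$. Taking logarithms in \eqref{normal} therefore gives the absolutely convergent series
\begin{equation}\label{series}
\sum_{i=1}^r\sum_{a\geq1}\frac{x_i\,p_a(n_i,k_i)}a\,2^{-aK_i}=0.
\end{equation}
We refer to the numbers $aK_i$ as its exponents.

Suppose that $U$ is an integer with $0\leq U<(J+1)K_1$, and that no exponent lies in $(U,U+G]$. The terms with $aK_i\leq U$ have $a\leq J$, so their sum is an integer multiple of $2^{-U}/J!$. For each $i$, the first omitted term has $a\leq J+1$ and $aK_i>U+G$. The omitted terms thus contribute at most $2rN^{r+J}2^{-U-G}$ in absolute value. Since $\log(2rJ!\,N^{r+J})\ll L^3$, this is less than $2^{-U}/J!$. Hence the terms of \eqref{series} with exponent at most $U$ add up to zero.

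For $L^2\leq j\leq J$, consider the interval
\[
I_j=[jK_1-G,\ jK_c+G]\subset[jK_1-L^7,\ jK_1+L^7].
\]
It contains no exponent $aK_i$ with $a>j$, and it contains $jK_i$ exactly when $i\leq c$. Call $j$ \emph{good} if $I_j$ contains no exponent $aK_i$ with $a<j$. For good $j$, apply the previous paragraph with $U=jK_1-G-1$ and with $U=jK_c$, and subtract. This yields
\[
\sum_{i=1}^cx_i\,p_j(n_i,k_i)\,2^{-jK_i}=0.
\]

Two coprime integers $j,j'\in[L^2,J]$ cannot fail to be good because of the same $i$. Indeed, suppose that $aK_i\in I_j$ and $a'K_i\in I_{j'}$, with $1\leq a<j$ and $1\leq a'<j'$. Then $|aj'-a'j|K_i\leq2JL^7<K_i$. So $aj'=a'j$ and $j\mid a$, which is impossible.

Now choose $(r+1)\Lambda$ consecutive members of the progression $1\bmod Q$ in $[L^2,J]$. They are pairwise coprime by the choice of $Q$, so at most $r$ of them are not good. Hence some $\Lambda$ consecutive ones are good, which proves \eqref{moments}.

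\medskip\noindent\emph{Step 2: bounding the degrees.} We show by induction that $n_i\leq C(R_i)k_i$ for $i\leq c$. Assume this for all $b<i$, so that $\sum_{b<i}|\Theta_b|\leq R_i$. Suppose that $n_i>C(R_i)k_i$. For $b\leq c$, form the multiset
\[
\mathcal T_b=\{\theta\,2^{K_i-K_b}/K_i:\theta\in\Theta_b\}.
\]
If $b>i$, its elements are smaller than $e(K_i+1)/(2K_i)<1.4$, because $K2^{-K}$ decreases with $K$. By Lemma \ref{spread}, some $\tau_*\in\mathcal T_i\cap(2,e)$ has distance at least $\delta=\delta(R_i)$ from every element of $\bigcup_{b<i}\mathcal T_b$. Put
\[
w(t)=t^{j_0}\prod_{b<i}\ \prod_{\tau\in\mathcal T_b}\Bigl(\frac{t^Q-\tau^Q}{1+\tau^Q}\Bigr)^2.
\]
This is a linear combination of the monomials $t^{j_0+sQ}$ with $s\leq2R_i<\Lambda$. Each equation in \eqref{moments} is homogeneous, so
\begin{equation}\label{test}
\sum_{b=1}^cx_b\sum_{t\in\mathcal T_b}w(t)=0.
\end{equation}

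The terms with $b<i$ vanish. The terms with $b>i$ contribute at most $rN^r\,1.4^{\,j_0+2QR_i}$ in absolute value. For each $\tau$ in the definition of $w$,
\[
\frac{|\tau_*^Q-\tau^Q|}{1+\tau^Q}\geq\frac{|\tau_*-\tau|}{2\max\{\tau_*,\tau\}}\geq\frac\delta8.
\]
Since $w\geq0$ on $(0,\infty)$, the term $b=i$ has absolute value at least $w(\tau_*)\geq2^{j_0}(\delta/8)^{2R_i}$. Thus \eqref{test} gives $(2/1.4)^{j_0}\ll N^r$. This is false for large $N$, because $j_0\geq L^2$. The induction is complete.

\medskip\noindent\emph{Step 3: matching the zeros.} By Step 2, the numbers $\theta2^{-K_i}$, with $i\leq c$ and $\theta\in\Theta_i$, take at most $C_0<\Lambda$ distinct values $\xi$. Let $a_\xi$ be the sum of the $x_i$ over all occurrences of $\xi$. Then \eqref{moments} reads
\[
\sum_\xi a_\xi\,\xi^{j_0}(\xi^Q)^s=0\qquad(0\leq s<\Lambda).
\]
The $\xi$ are positive, so the $\xi^Q$ are distinct. By the Vandermonde determinant, every $a_\xi$ vanishes. Therefore
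\[
\prod_{i=1}^c\bigl(\Phi_{n_i,k_i}(X)/2^{n_i-2}\bigr)^{x_i}=\prod_\xi(1-\xi X)^{a_\xi}=1.
\]
At $X=1$ this is a relation modulo $S$-units among $F_1,\ldots,F_c$. Minimality gives $c=r$, and both assertions follow.\qed

\section{The proofs of Theorems \ref{T1} and \ref{T2}}\label{sec4}

\subsection{The case of $r$ terms}

If $\prod_i\Phi_{n_i,k_i}(X)^{x_i}$ is constant, then comparing $X=1$ with $X=0$ shows that $\prod_iF_i^{x_i}$ is a power of $2$.

For the converse, choose $N_0$ and $C_0$ so that Lemma \ref{L2} applies to all minimal families of at most $r$ members with $N>N_0$. Define subspaces of $\Q^r$ by
\begin{align*}
W&=\Bigl\{x:\sum_ix_iv_p(F_i)=0\text{ for all primes }p\notin S\Bigr\},\\
W'&=\Bigl\{x:\sum_ix_i\operatorname{ord}_\zeta\Phi_{n_i,k_i}=0\text{ for all }\zeta\in\mathbb C\Bigr\}.
\end{align*}
The space $W$ is spanned by its nonzero vectors of minimal support. The support of such a vector is a minimal family, so the vector lies in $W'$ by Lemma \ref{L2}. Hence $W\subset W'$, which proves the equivalence. If some $x\in W$ has no zero coordinate, then every $i$ belongs to a minimal family, and so $n_i\leq C_0k_i$.

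It remains to bound $n=n_1$ in terms of $k=k_1$. Since $k>N_0/C_0$, we may assume that $k$ is large. Let $\theta$ be the largest element of $\Theta(n,k)$. The factor $1-\theta2^{-K}X$ must cancel, so $\theta2^{-K}=\theta'2^{-K_i}$ for some $i>1$ and $\theta'\in\Theta_i$. Hence
\begin{equation}\label{top}
\theta<e(K+1)/2<1.4k.
\end{equation}
If $n\geq3k$, then \eqref{p2} gives $\theta\geq p_2/p_1>3k/2$. If $5k/2\leq n<3k$, then $|\Theta(n,k)|=2$ and $2\theta=p_1+\sqrt{2p_2-p_1^2}$. In this range $3k/2\leq p_1<2k$, and \eqref{p2} gives
\[
2p_2-p_1^2=(4k+2)p_1-p_1^2-2k^2-2k+4>7k^2/4.
\]
Thus $\theta>(3+\sqrt7)k/4>1.41k$. Both cases contradict \eqref{top}, so $n_1<5k_1/2$. This proves Theorem \ref{T1}.\qed

\subsection{The case of two terms}

By Lemma \ref{zeros},
\begin{equation}\label{linear}
\Phi_{n,k}(X)=2^{n-2}\bigl(1-(n-k)2^{-k-1}X\bigr)\qquad(k+2\leq n\leq2k+2).
\end{equation}
Put $s=\ell-k$. The conditions in Theorem \ref{T2} imply $m\leq2k+2$ and $n-m=s+(2^s-1)(m-k)>0$. So \eqref{linear} proves that they are sufficient, and that they give $F_n^{(\ell)}=2^{n-m}F_m^{(k)}$.

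Conversely, suppose that $(F_m^{(k)})^x/(F_n^{(\ell)})^y$ is an $S$-unit. Lemma \ref{L2} with $r=1$ shows that a term of large index, other than the initial powers of $2$, is not an $S$-unit. So neither of our two terms is an $S$-unit, and they form a minimal family. By Lemma \ref{L2},
\begin{equation}\label{pair}
P_{m,k}(2^sz)^x=P_{n,\ell}(z)^y.
\end{equation}
Writing $\rho=p_2/p_1$, we deduce that $\rho(n,\ell)=2^s\rho(m,k)$.

By \eqref{linear} and \eqref{p2}, we have $\rho(m,k)=m-k\leq k+2$ if $m\leq2k+2$, and $k+2<\rho(m,k)<2k+1$ otherwise. The same holds for $(n,\ell)$. If $m>2k+2$, then $\rho(n,\ell)>2^s(k+2)\geq2\ell+2$, which is impossible. So $P_{m,k}$ is linear.

By \eqref{pair}, $P_{n,\ell}$ is then the $d$th power of a linear polynomial, where $d=\lfloor(n-1)/(\ell+1)\rfloor$. If $n>2\ell+2$, we obtain the contradiction
\[
d=\frac{p_1(n,\ell)}{\rho(n,\ell)}<\frac{n-\ell}{\ell+2}\leq\frac{n-\ell-1}{\ell+1}\leq d.
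\]
Thus $n\leq2\ell+2$, and \eqref{pair} gives $x=y$ and $n-\ell=2^s(m-k)$. In this situation the quotient is $2^{(m-n)x}\neq1$. Taking $S=\{2\}$ gives the last assertion of Theorem \ref{T2}.\qed

\section{The proof of Theorem \ref{T3}}\label{sec5}

Put $N=\max\{m,n\}$ and $L=\log N$. By Theorem A the difference is a nonzero integer, so bounded values of $N$ can be absorbed into $c_0$. It is enough to derive a contradiction, for large $N$, from
\[
\lambda:=\bigl|\log\bigl(F_m^{(k)}/F_n^{(\ell)}\bigr)\bigr|<\exp(-L^{26}).
\]
This assumption and \eqref{size} give $\min\{m,n\}\geq N/2$. If $k\geq3L$, then \eqref{ap2} yields $|m-n|\log2\leq\lambda+2/N$, which is impossible because $m\neq n$. So $k<3L$.

\subsection{The case $\ell\geq L^{5.1}$}

Let $\Pi=g_k\alpha_k^{m-1}2^{2-n}$. By Lemma \ref{indep}, $\Pi\neq1$. By \eqref{ap1} and \eqref{ap2}, we have $-\log|\Pi-1|\gg L^{5.1}$. Apply Lemma \ref{Mat} to $g_k,\alpha_k,2$, with $D=k$, $B=N$, $A_1\ll k\log k$, $A_2=1$ and $A_3=k$. It gives
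\[
-\log|\Pi-1|\ll k^4(\log k)^2L\ll L^5(\log L)^2,
\]
a contradiction.

\subsection{The case $\ell<L^{5.1}$}

Let $\Pi=(g_k/g_\ell)\alpha_k^{m-1}\alpha_\ell^{1-n}$. Again $\Pi\neq1$ by Lemma \ref{indep}, and now \eqref{ap1} gives $-\log|\Pi-1|\gg L^{26}$. Apply Lemma \ref{Mat} to $g_k/g_\ell,\alpha_k,\alpha_\ell$, with $D=k\ell$, $B=N$, $A_1\ll k\ell\log\ell$, $A_2=\ell$ and $A_3=k$. It gives
\[
-\log|\Pi-1|\ll(k\ell)^4(\log\ell)^2L\ll L^{25.4}(\log L)^2.
\]
This contradiction completes the proof.\qed

\section{The examples}\label{sec6}

We verify \eqref{family}. Let $t\geq1$ and $(n,k)=(14t+10,5t+4)$. By Lemma \ref{zeros},
\[
|\Theta|=2,\qquad p_1=9t+6,\qquad p_2=65t^2+96t+36.
\]
Hence $\Theta=\{8t+6,\ t\}$, and
\[
\Phi_{14t+10,\,5t+4}(X)=2^{14t+8}\Bigl(1-\frac{4t+3}{2^{5t+4}}X\Bigr)\Bigl(1-\frac{4t}{2^{5t+7}}X\Bigr).
\]
By \eqref{linear}, this equals $2^{-4t}\,\Phi_{9t+6,\,5t+3}(X)\,\Phi_{9t+6,\,5t+6}(X)$. Setting $X=1$ gives \eqref{family}. For $t=1$ it reads $8080\cdot8184=16\cdot4132920$.

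Combining \eqref{family} for $t$ and for $2t$ removes the power of $2$:
\[
\Biggl(\frac{F_{9t+6}^{(5t+3)}F_{9t+6}^{(5t+6)}}{F_{14t+10}^{(5t+4)}}\Biggr)^{2}=\frac{F_{18t+6}^{(10t+3)}F_{18t+6}^{(10t+6)}}{F_{28t+10}^{(10t+4)}}.
\]
The six orders are distinct, and each ratio of index to order tends to $9/5$ or $14/5$ as $t\to\infty$. So Corollary \ref{C1} fails for $r=6$ if $5/2$ is replaced by any number less than $9/5$.

Finally, the exponent $26$ in Theorem \ref{T3} cannot be replaced by a number less than $1$, even for fixed $k<\ell$. Indeed, $\log\alpha_k/\log\alpha_\ell$ is irrational by Lemma \ref{indep}. For irrational $\vartheta$ and real $\mu$, there are infinitely many integers $a>0$ such that $a\vartheta-\mu$ is within $3/a$ of an integer \cite[Theorem 440]{HW}. Together with \eqref{ap1}, this gives infinitely many pairs $m\neq n$ with $F_m^{(k)}/F_n^{(\ell)}=1+O(1/m)$.

\begin{thebibliography}{99}

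\bibitem{BHOS} A. B\'erczes, L. Hajdu, A. Ostafe, I. E. Shparlinski, \emph{Multiplicative dependence in linear recurrence sequences}, arXiv:2501.17365.

\bibitem{BGL} J. J. Bravo, C. A. G\'omez, F. Luca, \emph{On the distance between generalized Fibonacci numbers}, Colloq. Math. \textbf{140} (2015), 107--118.

\bibitem{BL1} J. J. Bravo, F. Luca, \emph{Powers of two in generalized Fibonacci sequences}, Rev. Colombiana Mat. \textbf{46} (2012), 67--79.

\bibitem{BL2} J. J. Bravo, F. Luca, \emph{Coincidences in generalized Fibonacci sequences}, J. Number Theory \textbf{133} (2013), 2121--2137.

\bibitem{BMS} Y. Bugeaud, M. Mignotte, S. Siksek, \emph{Classical and modular approaches to exponential Diophantine equations. I}, Ann. of Math. \textbf{163} (2006), 969--1018.

\bibitem{CS} M. Chudnovsky, P. Seymour, \emph{The roots of the independence polynomial of a clawfree graph}, J. Combin. Theory Ser. B \textbf{97} (2007), 350--357.

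\bibitem{CH} C. Cooper, F. T. Howard, \emph{Some identities for $r$-Fibonacci numbers}, Fibonacci Quart. \textbf{49} (2011), 231--243.

\bibitem{DGL} M. Ddamulira, C. A. G\'omez, F. Luca, \emph{On a problem of Pillai with $k$-generalised Fibonacci numbers and powers of $2$}, arXiv:1707.07519.

\bibitem{DD} G. P. Dresden, Z. Du, \emph{A simplified Binet formula for $k$-generalized Fibonacci numbers}, J. Integer Seq. \textbf{17} (2014), Article 14.4.7.

\bibitem{Gar} H. Garmi, \emph{Galois groups of trinomials with small coefficients}, arXiv:2610.22764.

\bibitem{GGL} C. A. G\'omez, J. C. G\'omez, F. Luca, \emph{Multiplicative dependence of $k$-Fibonacci numbers with the Fibonacci, Lucas, and Pell sequences}, Ramanujan J. \textbf{69} (2026), Article 48.

\bibitem{GL} C. A. G\'omez, F. Luca, \emph{Multiplicative independence in $k$-generalized Fibonacci sequences}, Lith. Math. J. \textbf{56} (2016), 503--517.

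\bibitem{HW} G. H. Hardy, E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{M1} D. Marques, \emph{The proof of a conjecture concerning the intersection of $k$-generalized Fibonacci sequences}, Bull. Braz. Math. Soc. \textbf{44} (2013), 455--468.

\bibitem{M2} D. Marques, \emph{On the spacing between terms of generalized Fibonacci sequences}, Colloq. Math. \textbf{134} (2014), 267--280.

\bibitem{Mar} P. A. Martin, \emph{The Galois group of $x^n-x^{n-1}-\cdots-x-1$}, J. Pure Appl. Algebra \textbf{190} (2004), 213--223.

\bibitem{Mat} E. M. Matveev, \emph{An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers. II}, Izv. Math. \textbf{64} (2000), 1217--1269.

\bibitem{NP} T. D. Noe, J. V. Post, \emph{Primes in Fibonacci $n$-step and Lucas $n$-step sequences}, J. Integer Seq. \textbf{8} (2005), Article 05.4.4.

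\bibitem{O} H. Osada, \emph{The Galois groups of the polynomials $X^n+aX^l+b$}, J. Number Theory \textbf{25} (1987), 230--238.

\bibitem{SS} A. D. Scott, A. D. Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. \textbf{118} (2005), 1151--1261.

\bibitem{W} D. A. Wolfram, \emph{Solving generalized Fibonacci recurrences}, Fibonacci Quart. \textbf{36} (1998), 129--145.

\end{thebibliography}
\end{document}
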